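\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
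\newcommand{\PR}{\mathbb{P}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hb}{\hat b}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hg}{\hat g}
\DeclareMathOperator{\tr}{tr}

\title{Large deviations for strongly coupled\\ Markovian slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a path-space large deviation principle, with a rate function of action-integral form, for the slow component of a Markovian slow-fast system. The generator need not split into a slow and a fast part, the fast state space need not be compact, and the effective Hamiltonian need not be coercive. For weakly coupled systems the result contains the theorem of Kraaij and Schlottke and dispenses with several of its hypotheses.

Our main application is to jump-diffusions with Lipschitz coefficients in which both components are driven by the same Brownian motion and the same Poisson measure, and all coefficients, including the jump sizes, depend on both components. The fast diffusion is elliptic, but we impose no non-degeneracy on the slow noise and no restriction on the correlation. We prove the large deviation principle for these systems, and the comparison principle for their effective Hamilton-Jacobi equation. Earlier results for such systems either restrict the noise or take the comparison principle as a hypothesis.

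\smallskip\noindent\textbf{MSC2020:} primary 60F10, 49L25; secondary 60J76.
\end{abstract}

\section{Introduction}

\subsection{Markovian slow-fast systems}

A slow-fast system is a Markov process $(X_n,Z_n)$ whose second component moves $r_n$ times faster than the first, where $r_n\to\infty$. Examples are asset prices with rapidly mean-reverting volatility, and reaction networks with both rare and abundant species. To leading order, $X_n$ solves an averaged differential equation. We study the probability that it follows some other path $\gamma$, in the regime where atypical noise in $X_n$ and an atypical occupation measure of $Z_n$ have costs of the same order. The expected answer is
\begin{equation}\label{eq:intro}
\PR[X_n\approx\gamma]\asymp\exp\Big\{-r_n\int_0^\infty\cL(\gamma,\dot\gamma)\,\dd t\Big\},
\end{equation}
where $\cL(x,\cdot)$ is the Legendre transform of a principal eigenvalue $\cH(x,\cdot)$ of the system frozen at $x$. The upper bound in \eqref{eq:intro} needs little more than the continuity of $\cH$. The lower bound needs control of the dependence of $\cH(x,p)$ on $x$ for large $p$, and an effective Hamiltonian does not always inherit such control from the coefficients \cite{AB10}.

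What is known depends on how the two components interact. We use the terminology of Kraaij and Schlottke \cite{KS20}.
\begin{itemize}
\item \emph{Independent fast motion.} This is the classical case, see \cite{FW98,Li96}.
\item \emph{Weak coupling.} The generator is the sum of a slow and a fast generator, each with coefficients depending on the other variable. Diffusions are treated in \cite{Ve00,Sp13}, and degenerate diffusions driven by a fast finite chain in \cite{BDG18}. A general theorem, for compact fast state spaces, is proved in \cite{KS20} by means of the comparison principle of \cite{KS21}.
\item \emph{Strong coupling.} The two components share their noise, or the jump sizes of the fast process depend on the slow one.
\end{itemize}

The results for strong coupling are less complete. Feng and Kurtz \cite{FK06} treat diffusions under structural restrictions on the coefficients. Puhalskii \cite{Pu16} treats fully coupled diffusions on non-compact spaces. He requires that the slow noise either vanishes identically or is uniformly non-degenerate conditionally on the fast noise (the angle condition). Bardi, Cesaroni and Ghilli \cite{BCG15} consider a periodic fast diffusion whose coefficients do not depend on the slow variable. They obtain the comparison principle if the slow noise is independent of the slow variable, or non-degenerate, or uncorrelated with the fast noise.

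For jump-diffusions, Kumar and Popovic \cite{KP17} derive large deviations at a fixed time under the hypothesis that $\cH$ satisfies the comparison principle.\footnote{Continuity of $\cH$ is listed as a sufficient condition for this in the arXiv version of \cite{KP17}. In general it is not sufficient, as $\cH(x,p)=|x|^{1/2}p$ shows.} The comparison principle beyond weak coupling is raised as an open question in \cite{Sc21}. Della Corte and Kraaij \cite{DK23} reduce it to a continuity estimate for the expression under the supremum in a variational formula for $\cH$, and verify this estimate for a biochemical model.

\subsection{An illustrating example}

Let $W$ be a scalar Brownian motion and $N$ a unit Poisson process. Consider, on $\bR^2\times\bT$,
\begin{align*}
\dd X_n(t)&=b(X_n,Z_n)\,\dd t+n^{-1/2}\sigma(X_n,Z_n)\,\dd W(t),\\
\dd Z_n(t)&=n^{1/2}\,\dd W(t)+\hg(X_n(t),Z_n(t-))\,\dd N(nt),
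\end{align*}
with bounded Lipschitz coefficients. The eigenvalue $\cH(x,p)$ is determined by
\[
b\cdot p+\tfrac12(\sigma\cdot p+\phi')^2+\tfrac12\phi''+e^{\phi(z+\hg(x,z))-\phi(z)}-1=\cH(x,p),\qquad z\in\bT.
\]
The generator contains mixed derivatives, the slow noise is degenerate and completely determined by the fast noise, and $\cH$ need not be coercive. One would like to compare $\cH(x,p)$ with $\cH(y,p)$ by inserting the eigenfunction for $y$ into the equation for $x$. This evaluates $\phi$ at a shifted point inside an exponential, and the error depends on the gradient of $\phi$, which is not bounded as $|p|\to\infty$.

Instead, we run two copies of the fast process, frozen at $x$ and at $y$, with the same noise, and use ellipticity to keep them together. In analytic terms this is a doubling of the fast variable. For each $\theta\in(0,1)$ it gives
\begin{equation}\label{eq:intro2}
\cH(x,\theta p)\le\theta\,\cH(y,p)+o(1)\qquad\text{as }|x-y|(1+|p|)\to0,
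\end{equation}
as long as $\cH(y,p)$ stays bounded from above. This is enough for \eqref{eq:intro}.

\subsection{Aim of this paper: one framework for weak and strong coupling}

We aim for a theorem that does not refer to any decomposition of the generator. Apart from containment, it has two hypotheses: the existence of approximate eigenfunctions, and a \emph{dominated continuity estimate} for $\cH$. The latter asks for a sharp inequality only at one position and one velocity at a time. Uniformly, it asks only for an inequality with an arbitrary constant. This suffices because we prove the lower bound along one path at a time, where Fatou's lemma is available.

Several tools are borrowed. Non-linear generators, and the mixing of eigenfunctions with Lyapunov functions, come from \cite{FK06}. Perturbed test functions and half-relaxed limits come from \cite{Ev89,BP88}. Following a supersolution along a prescribed path is in the spirit of the strong invariance theorems of \cite{CLSW98}. The factor $\theta$ in \eqref{eq:intro2} is a familiar device for convex equations, see \cite{FK06,DL11}, and the reading of the doubling of variables as a coupling is developed in \cite{DFKN24}.

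\subsection{The novelties of this paper}

\begin{enumerate}[(i)]
\item Theorem \ref{thm:main} gives the large deviation principle in action-integral form for strongly coupled systems with a Polish fast state space.
\item Theorem \ref{thm:weak} improves the result of \cite{KS20} in its own setting. The equicontinuity and growth assumptions on the Donsker-Varadhan functional are replaced by upper semi-continuity in the slow variable, for each fixed measure. The action integral is obtained without convexity of the state space and without a tangent cone condition. A second set of hypotheses avoids the controlled growth condition on the slow Hamiltonian, which already fails for ordinary differential equations driven by a fast process.
\item Theorem \ref{thm:jd} gives the large deviation principle and the comparison principle for fully coupled jump-diffusions, under conditions on the coefficients alone. For this class it removes the dichotomy of \cite{Pu16} and proves the hypothesis of \cite{KP17}. It also shows that none of the three alternatives of \cite{BCG15} is needed. The key step is the proof of \eqref{eq:intro2} in Proposition \ref{prop:twopoint}.
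\end{enumerate}

Theorem \ref{thm:jd} has limitations. Jumps are bounded, although they may have infinite activity. If the fast state space is $\bR^m$, the fast component may jump only from a bounded region. The conditional result of \cite{KP17} allows more general jumps. The result of \cite{Pu16} is not contained in ours either, as it allows time-dependent and less regular coefficients and a weaker stability condition.

Section \ref{sec:setting} fixes the setting and Section \ref{sec:results} states the general results. Sections \ref{sec:strategy} and \ref{sec:lower} prove Theorem \ref{thm:main}. Section \ref{sec:weak} gives criteria for the dominated continuity estimate and proves Theorem \ref{thm:weak}. Section \ref{sec:jd} treats jump-diffusions.

\section{General setting}\label{sec:setting}

\subsection{Preliminaries}

Throughout, $E$ is a locally compact subset of $\bR^d$, and topological notions for subsets of $E$ are relative to $E$. A function on $E$ or $E^2$ is called $C^1$ if it is given as a $C^1$ function on a Euclidean neighbourhood. We write $C_c^\infty(E)$ for the functions in $C_c^\infty(\bR^d)$ whose support meets $E$ in a compact set. The path space $D_E(\bR^+)$ carries the Skorokhod topology, and $\|\gamma\|_T=\sup_{t\le T}|\gamma(t)|$. By $\mathcal{AC}$ we denote the locally absolutely continuous paths in $E$. Large deviation principles, good rate functions and exponential tightness are as in \cite{DZ98}, always at speed $r_n\to\infty$.

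\subsection{Stochastic slow-fast systems}

\begin{condition}\label{cond:basic}
The spaces $E_n$ and $F$ are Polish, the maps $\eta_n:E_n\to E$ are continuous, and each $x\in E$ is the limit of a sequence $\eta_n(y_n)$. The process $(Y_n,Z_n)$ is a time-homogeneous strong Markov process with c\`adl\`ag paths in $E_n\times F$. We write $\PR_{y,z}$ for its law when started at $(y,z)$, and $X_n=\eta_n(Y_n)$.
\end{condition}

The dynamics enters only through the following notion.

\begin{definition}\label{def:Hn}
Let $U\subseteq E$ be open and relatively compact, and let $\tau_U$ be the exit time of $X_n$ from $U$. For $f\in C_c^\infty(E)$, $\phi\in C(F)$ and $c\in\bR$, set
\begin{equation}\label{eq:M}
\cM(t)=\exp\big\{r_nf(X_n(t\wedge\tau_U))+\phi(Z_n(t\wedge\tau_U))-r_nc\,(t\wedge\tau_U)\big\}.
\end{equation}
We say that $H_n(f,\phi)\le c$ on $U$ if $\cM$ is a supermartingale under every $\PR_{y,z}$. We say that $H_n(f,\phi)\ge c$ on $U$ if $\phi$ is bounded from above and $\cM$ is a submartingale under every $\PR_{y,z}$.
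\end{definition}

By optional stopping, both properties pass to open subsets of $U$. If $e^{r_nf\circ\eta_n+\phi}$ is in the domain of the extended generator $A_n$, they follow from the corresponding pointwise bounds, on $\eta_n^{-1}(U)\times F$, for
\begin{equation}\label{eq:Hn}
r_n^{-1}e^{-r_nf\circ\eta_n-\phi}A_ne^{r_nf\circ\eta_n+\phi}.
\end{equation}
Indeed, a non-negative local supermartingale is a supermartingale, and a local submartingale that is bounded on bounded time intervals is a submartingale.

\section{Main results}\label{sec:results}

We state the two general theorems first, and collect their assumptions in Section \ref{sec:assumptions}.

\subsection{A general framework for coupled two-scale processes}

Given the effective Hamiltonian $\cH$ and a good rate function $J_0$ on $E$, set $\cL(x,v)=\sup_p\{p\cdot v-\cH(x,p)\}$ and
\begin{equation}\label{eq:J}
J(\gamma)=\begin{cases}J_0(\gamma(0))+\int_0^\infty\cL(\gamma(t),\dot\gamma(t))\,\dd t&\text{if }\gamma\in\mathcal{AC},\\ \infty&\text{otherwise.}\end{cases}
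\end{equation}

\begin{theorem}[Large deviations]\label{thm:main}
Let Condition \ref{cond:basic} and Assumptions \ref{ass:contain}, \ref{ass:corr} and \ref{ass:cont} hold. Suppose that $X_n(0)$ satisfies the large deviation principle with good rate function $J_0$, and that $\psi(Z_n(0))/r_n$ is exponentially tight, where $\psi$ is the function in Assumption \ref{ass:contain}. Then $X_n$ satisfies the large deviation principle on $D_E(\bR^+)$ with the good rate function \eqref{eq:J}.
\end{theorem}

In the weakly coupled setting of \cite{KS20}, the space $F$ is compact and
\begin{equation}\label{eq:weakgen}
A_nf(y,z)=A^{\rm slow}_{n,z}f(\cdot,z)(y)+r_nA^{\rm fast}_{n,y}f(y,\cdot)(z).
\end{equation}
The limiting objects are a slow Hamiltonian $V_{x,p}(z)$ and fast generators $A^{\rm fast}_x$ with a common domain $\cD$. For $\pi\in\cP(F)$, set
\[
\Lambda_\pi(x,p)=\int V_{x,p}\,\dd\pi,\qquad \cI(x,\pi)=-\inf_{g\in\cD,\,g>0}\int\frac{A_x^{\rm fast}g}{g}\,\dd\pi,
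\]
and
\begin{equation}\label{eq:varH}
\cH(x,p)=\sup_{\pi\in\cP(F)}\{\Lambda_\pi(x,p)-\cI(x,\pi)\}.
\end{equation}
Let $\cL_\pi(x,\cdot)$ be the Legendre transform of $\Lambda_\pi(x,\cdot)$.

\begin{theorem}[Weakly coupled systems]\label{thm:weak}
Let Condition \ref{cond:basic} and Assumptions \ref{ass:weakbasic} and \ref{ass:weakreg} hold, and let $X_n(0)$ satisfy the large deviation principle with good rate function $J_0$. Then $X_n$ satisfies the large deviation principle on $D_E(\bR^+)$ with the good rate function \eqref{eq:J}, where $\cH$ is given by \eqref{eq:varH} and
\begin{equation}\label{eq:varL}
\cL(x,v)=\min_{\pi\in\cP(F)}\{\cL_\pi(x,v)+\cI(x,\pi)\}.
\end{equation}
\end{theorem}

Writing $\cL_\pi$ as an infimum over one velocity for each $z\in F$ is a matter of convex analysis, for which we refer to \cite[Section 6]{KS20}.

\subsection{Assumptions for the general theorems}\label{sec:assumptions}

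\subsubsection{Assumptions on the non-linear generators}

For a function $\psi\ge0$ on $F$, a set $K\subseteq E$ and $M>0$, write
\[
S_n(K,M)=\{(y,z)\in E_n\times F\mid\eta_n(y)\in K,\ \psi(z)\le Mr_n\}.
\]

\begin{assumption}[Containment]\label{ass:contain}
There is a continuous $\psi:F\to[0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item For every $f\in C_c^\infty(E)$ and every relatively compact open $U$, there is $C>0$ such that $H_n(f,\psi)\le C$ on $U$ for all large $n$.
\item For every compact $K\subseteq E$ and all $M,T,a>0$, there is a compact $K'\subseteq E$ such that for all large $n$,
\[
\sup_{(y,z)\in S_n(K,M)}\PR_{y,z}[X_n(t)\notin K'\text{ for some }t\le T]\le e^{-ar_n}.
\]
\end{enumerate}
\end{assumption}

For compact $F$ one takes $\psi=0$. The next assumption says that $\cH$ is a principal eigenvalue.

\begin{assumption}[Approximate eigenfunctions]\label{ass:corr}
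The function $\cH:E\times\bR^d\to\bR$ is continuous, convex in $p$, and $\cH(x,0)=0$. For all $x\in E$, $f\in C_c^\infty(E)$ and $\delta>0$, there are a relatively compact open $U\ni x$ and $\phi^\pm\in C(F)$ such that for all large $n$,
\[
H_n(f,\phi^+)\le\cH(x,\nabla f(x))+\delta,\qquad H_n(f,\phi^-)\ge\cH(x,\nabla f(x))-\delta\qquad\text{on }U,
\]
and such that $\sup_F(|\phi^\pm|-\eps\psi)<\infty$ for every $\eps>0$.
\end{assumption}

The last requirement ensures that $\phi^\pm=o(r_n)$ uniformly on $\{\psi\le Mr_n\}$, for each $M$.

\subsubsection{The dominated continuity estimate}

\begin{definition}
A \emph{penalization sequence} on a compact set $K\subseteq E$ is a sequence of functions $\Psi_k$, each $C^1$ near $K^2$, non-negative on $K^2$ and zero on its diagonal, such that
\[
\inf\{\Psi_k(x,y)\mid x,y\in K,\ |x-y|\ge\eps\}\to\infty\qquad\text{for every }\eps>0.
\]
We write $p_k=\nabla_x\Psi_k(x,y)$ and $q_k=-\nabla_y\Psi_k(x,y)$.
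\end{definition}

\begin{assumption}[Dominated continuity estimate]\label{ass:cont}
On every compact $K\subseteq E$ there is a penalization sequence with the following properties.
\begin{enumerate}[(C1)]
\item For all $x\in K$, $v\in\bR^d$, $c\in\bR$ and $\eps>0$, there is $R>0$ such that for all large $k$ and all $y\in K$,
\[
\Psi_k(x,y)\le R,\quad\cH(y,q_k)\le c\quad\Longrightarrow\quad p_k\cdot v\le\cL(x,v)+c+\eps.
\]
\item For every $R>0$ there is $C>0$ such that for all large $k$, all $x,y\in K$ and all $v\in\bR^d$,
\[
\Psi_k(x,y)\le R,\quad\cH(y,q_k)\le R\quad\Longrightarrow\quad p_k\cdot v\le C(1+\cL(x,v)).
\]
\end{enumerate}
\end{assumption}

\subsubsection{Assumptions for weakly coupled systems}

The first assumption consists of Assumptions 3.4--3.6 and $(V1)$--$(V3)$ of \cite{KS20}, in the form in which they are used there.

\begin{assumption}\label{ass:weakbasic}
The space $F$ is compact, and $(Y_n,Z_n)$ solves the martingale problem for \eqref{eq:weakgen}. The Markov generators $A^{\rm fast}_{n,y}$ have a common domain $\cD\subseteq C(F)$ containing the constants. The domain of $A_n$ contains $e^{r_nf\circ\eta_n}g$ for all $f\in C_c^\infty(E)$ and positive $g\in\cD$. Moreover:
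\begin{enumerate}[(B1)]
\item $V$ is continuous in $(x,p,z)$, convex in $p$, and $V_{x,0}=0$. For $f\in C_c^\infty(E)$,
\[
r_n^{-1}\big(e^{-r_nf\circ\eta_n}A^{\rm slow}_{n,z}e^{r_nf\circ\eta_n}\big)(y)-V_{\eta_n(y),\nabla f(\eta_n(y))}(z)\to0,
\]
uniformly for $z\in F$ and $\eta_n(y)$ in compact sets.
\item If $g\in\cD$ and $\eta_n(y_n)\to x$, then $A^{\rm fast}_{n,y_n}g\to A_x^{\rm fast}g$ uniformly.
\item For all $(x,p)$ and $\delta>0$, there is a positive $g\in\cD$ such that $|(V_{x,p}+A_x^{\rm fast})g-\cH(x,p)g|\le\delta g$, with $\cH$ as in \eqref{eq:varH}.
\item There is $\Upsilon\in C^1(E)$ with compact sublevel sets and $\sup_{x,z}V_{x,\nabla\Upsilon(x)}(z)<\infty$.
\end{enumerate}
\end{assumption}

We recall the continuity estimate of \cite{KS20}, in the general form of its Appendix A. Let $\Psi^1,\Psi^2\ge0$ be $C^1$ functions on $E^2$ whose sum vanishes exactly on the diagonal. The version with one penalization function corresponds to $\Psi^2=0$. For $\alpha=(\alpha_1,\alpha_2)$, let $p^\alpha$ and $-q^\alpha$ be the gradients of $\alpha_1\Psi^1+\alpha_2\Psi^2$ in $x$ and in $y$. The family $(\Lambda_\pi)$ satisfies the \emph{continuity estimate} if
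\begin{equation}\label{eq:KScont}
\liminf_{\alpha_2\to\infty}\liminf_{\alpha_1\to\infty}\big[\Lambda_{\pi_\alpha}(x_\alpha,p^\alpha)-\Lambda_{\pi_\alpha}(y_\alpha,q^\alpha)\big]\le0
\end{equation}
along all iterated sequences with the following properties: $(x_\alpha,y_\alpha)$ stays in a compact set; $\alpha_1\Psi^1(x_\alpha,y_\alpha)\to0$ in the inner limit; $\alpha_2\Psi^2(x_\alpha,y_\alpha)\to0$ in the iterated limit; $\Lambda_{\pi_\alpha}(x_\alpha,p^\alpha)$ is bounded from below; and $\Lambda_{\pi_\alpha}(y_\alpha,q^\alpha)$ is bounded from above.

\begin{assumption}\label{ass:weakreg}
For each $\pi$, the map $x\mapsto\cI(x,\pi)$ is upper semi-continuous. In addition, \emph{one} of the following holds.
\begin{enumerate}[(W1)]
\item The family $(\Lambda_\pi)$ satisfies the continuity estimate. For every compact $K$ there is $C$ such that $V_{x,p}(z_1)\le C(1+V_{x,p}(z_2)^+)$ for all $x\in K$ and all $p,z_1,z_2$.
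\item For every compact $K$ and $\theta\in(0,1)$, there are a constant $C$ and a non-decreasing $\omega:\bR^+\to[0,\infty]$ with $\omega(0+)=0$ such that, for $x,y\in K$ with $|x-y|\le1/C$ and all $p,z,\pi$,
\begin{gather*}
V_{x,\theta p}(z)\le\theta V_{y,p}(z)+\omega\big(|x-y|(1+|p|)\big),\\
\cI(y,\pi)\le C(1+\cI(x,\pi)).
\end{gather*}
\end{enumerate}
\end{assumption}

\begin{remark}
Alternative (W1) is $(V4)$ and $(V5)$ of \cite{KS20}. Conditions $(\cI4)$ and $(\cI5)$ of that paper imply upper semi-continuity: if $\cI(x,\pi)<\infty$, the first bounds $\cI(\cdot,\pi)$ on a compact neighbourhood of $x$, and the second then makes it continuous there. Hence Theorem \ref{thm:weak} applies whenever \cite[Theorem 3.1]{KS20} does. It yields the action integral of \cite[Theorem 3.2]{KS20} without Assumption 3.16 of that paper.
\end{remark}

\begin{remark}
The growth condition in (W1) fails for $V_{x,p}(z)=b(x,z)\cdot p$ as soon as two of the vectors $b(x,z)$ are linearly independent. The condition on $V$ in (W2) holds for all finite sums
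\[
V_{x,p}(z)=b(x,z)\cdot p+\tfrac12|\sigma(x,z)^Tp|^2+\sum_i\lambda_i(z)e^{l_i(x,z)}\big(e^{p\cdot g_i(x,z)}-1\big)
\]
with continuous coefficients, $\lambda_i\ge0$, and $b,\sigma,g_i$ locally Lipschitz in $x$, uniformly in $z$. To see this, apply $\Gamma(\theta s+t)\le\theta\Gamma(s)+(1-\theta)\Gamma(t/(1-\theta))$ to the square and to the exponential.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

In this section and the next, the hypotheses of Theorem \ref{thm:main} are in force. For $\gamma\in C([0,T],E)$, set $\cA_T(\gamma)=\int_0^T\cL(\gamma,\dot\gamma)\,\dd t$ if $\gamma$ is absolutely continuous, and $\cA_T(\gamma)=\infty$ otherwise. We write $B(x,\rho)$ for open balls in $E$.

\subsection{Outline of the proof}

The theorem is assembled from three estimates.

\begin{proposition}[Tightness]\label{prop:tight}
Let $K\subseteq E$ be compact and $M,T,a,\eps>0$. There are a compact set $K'$ and constants $M',s>0$ such that the following holds for all large $n$ and all $(y,z)\in S_n(K,M)$. Outside an event of $\PR_{y,z}$-probability at most $e^{-ar_n}$, the process stays in $S_n(K',M')$ up to time $T$, and $|X_n(t)-X_n(t')|\le\eps$ for all $t,t'\le T$ with $|t-t'|\le s$.
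\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
For $\gamma\in C([0,T],E)$ and $M>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\sup_{(y,z)\in S_n(E,M)}\frac1{r_n}\log\PR_{y,z}[\|X_n-\gamma\|_T<\eps]\le-\cA_T(\gamma).
\]
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:lower}
For $\gamma\in C([0,T],E)$ and $M,\eps>0$,
\[
\lim_{\rho\downarrow0}\liminf_{n\to\infty}\inf_{(y,z)\in S_n(B(\gamma(0),\rho),M)}\frac1{r_n}\log\PR_{y,z}[\|X_n-\gamma\|_T<\eps]\ge-\cA_T(\gamma).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $J_0$ is good and $E$ is locally compact, $X_n(0)$ is exponentially tight. So for each $a$ there are a compact $K$ and $M>0$ such that, for large $n$, the initial state lies outside $S_n(K,M)$ with probability at most $e^{-ar_n}$. Proposition \ref{prop:tight} then gives exponential compact containment and a superexponential bound on the modulus of continuity. These imply exponential tightness in $D_E(\bR^+)$, see \cite[Chapter 4]{FK06}.

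By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ98}, it remains to show that the upper and lower limits of $r_n^{-1}\log\PR[X_n\in O]$ both tend to $-J(\gamma)$ as the neighbourhood $O$ shrinks to $\gamma$. If $\gamma$ is discontinuous, there are $\eps,T>0$ such that all paths near $\gamma$ have a jump larger than $\eps$ before time $T$, and Proposition \ref{prop:tight} gives the limit $-\infty$. If $\gamma$ is continuous, the sets $\{\|\cdot-\gamma\|_T<\eps\}$ form a neighbourhood base at $\gamma$. Condition on the initial state, take $M$ large, and combine Propositions \ref{prop:upper} and \ref{prop:lower} with the large deviation principle for $X_n(0)$. As $\eps\downarrow0$, both limits tend to $-J_0(\gamma(0))-\cA_T(\gamma)$. Now let $T\to\infty$.
\end{proof}

\subsection{Exponential tightness}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Take $K'$ from Assumption \ref{ass:contain}(b) for $a+1$, and a relatively compact open $U\supseteq K'$. Assumption \ref{ass:contain}(a) with $f=0$ and the maximal inequality give
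\begin{equation}\label{eq:psi}
\PR_{y,z}\Big[\sup_{t\le T\wedge\tau_U}\psi(Z_n(t))>M'r_n\Big]\le e^{r_n(M+CT-M')}.
\end{equation}
Choose $M'=M+CT+a+1$.

Cover $K'$ by finitely many balls $B(x_i,\rho)$, where $9\rho\le\eps$ and the sets $U_i=B(x_i,2\rho)$ are relatively compact. Let $f_i\in C_c^\infty(E)$ equal $-(M'+a+2)$ on $B(x_i,\rho)$ and vanish outside $U_i$. Take $C$ with $H_n(f_i,\psi)\le C$ on $U_i$ for all $i$, and set $s=1/C$. For a starting point in $S_n(B(x_i,\rho),M')$, the supermartingale \eqref{eq:M} satisfies $\cM(0)\le e^{-(a+2)r_n}$, while $\cM(s)\ge e^{-r_n}$ on $\{\tau_{U_i}\le s\}$. Hence, from any point of $S_n(K',M')$, the probability that $X_n$ moves by more than $\eps/3$ within time $s$ is at most $e^{-(a+1)r_n}$. Apply this at the times $js\le T$, using the Markov property, and sum the finitely many error probabilities.
\end{proof}

\subsection{The upper bound}

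\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $a,\delta>0$ and a step function $p:[0,T]\to\bR^d$. For each value of $p$, take a function in $C_c^\infty(E)$ that is linear with this slope near the range of $\gamma$, and apply Assumption \ref{ass:corr} at each point of that range. By compactness we obtain a partition $0=t_0<\dots<t_k=T$, with $p=p_i$ on $(t_i,t_{i+1})$, and open sets $U_i\supseteq\gamma([t_i,t_{i+1}])$, functions $f_i,\phi_i$ and constants $c_i$ such that on $U_i$,
\[
f_i(x)=p_i\cdot x,\qquad H_n(f_i,\phi_i)\le c_i,\qquad c_i\le\cH(\cdot,p_i)+2\delta.
\]
Only starting points near $\gamma(0)$ matter. By Proposition \ref{prop:tight}, there is $M'$ such that $\psi(Z_n)\le M'r_n$ on $[0,T]$ outside an event of probability at most $e^{-ar_n}$.

Start the $i$-th supermartingale \eqref{eq:M} at time $t_i$, divide it by its initial value, and evaluate it at time $t_{i+1}$. By the Markov property, the product of these $k$ variables has expectation at most $1$. Let $\eps$ be small. On the event that $\|X_n-\gamma\|_T<\eps$ and $\psi(Z_n)\le M'r_n$ on $[0,T]$, none of the supermartingales is stopped, and the product is at least
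\[
\exp r_n\Big\{\Sigma(p)-2\delta T-2\eps\sum_i|p_i|-o(1)\Big\},\qquad\Sigma(p):=\int_0^Tp\cdot\dd\gamma-\int_0^T\cH(\gamma,p)\,\dd t.
\]
As $a$ and $\delta$ are arbitrary, the limit in the proposition is at most $-\sup_p\Sigma(p)$.

Suppose that this supremum is finite. Let $p$ have length $N$ and the direction of the increment of $\gamma$ on each of finitely many disjoint intervals $(s_j,s_j')$, and vanish elsewhere. This gives
\[
N\sum_j|\gamma(s_j')-\gamma(s_j)|\le\sup\Sigma+C_N\sum_j(s_j'-s_j)
\]
for every $N$, so $\gamma$ is absolutely continuous. A measurable function with finitely many values is a bounded almost everywhere limit of step functions. Hence $\sup\Sigma\ge\int_0^T\max_{j\le l}\{\bar p_j\cdot\dot\gamma-\cH(\gamma,\bar p_j)\}\,\dd t$ for a dense sequence $(\bar p_j)$ with $\bar p_1=0$. Monotone convergence gives $\sup\Sigma\ge\cA_T(\gamma)$.
\end{proof}

\section{Proof of the lower bound via supersolutions}\label{sec:lower}

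Let $\ell\ge0$ be bounded and Lipschitz on $[0,T]\times E$. Define
\begin{gather*}
w_n(t,y,z)=\frac1{r_n}\log\bE_{y,z}\exp\Big\{-r_n\int_0^{T-t}\ell(t+s,X_n(s))\,\dd s\Big\},\\
w(t,x)=\sup_{\rho>0}\,\inf_{M>0}\,\liminf_{n\to\infty}\,\inf_{(y,z)\in S_n(B(x,\rho),M)}w_n(t,y,z).
\end{gather*}
These functions take values in $[-T\|\ell\|_\infty,0]$, vanish at $t=T$, and are Lipschitz in $t$ with constant $\|\ell\|_\infty+T\operatorname{Lip}\ell$. The function $w$ is lower semi-continuous. A finite covering argument shows the following. If $G$ is continuous and $w>G$ on a compact set $Q\subseteq[0,T]\times E$, then for each $M$ and all large $n$,
\begin{equation}\label{eq:unif}
w_n(t,y,z)\ge G(t,\eta_n(y))\qquad\text{whenever }(t,\eta_n(y))\in Q,\ \psi(z)\le Mr_n.
\end{equation}

\subsection{The supersolution property}

We call $(a,p)$ a \emph{subgradient} of $w$ at $(t_0,x_0)\in(0,T)\times E$ if, as $(t,x)\to(t_0,x_0)$ in $(0,T)\times E$,
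\[
w(t,x)\ge w(t_0,x_0)+a(t-t_0)+p\cdot(x-x_0)-o(|t-t_0|+|x-x_0|).
\]
Boundary points of $E$ are included.

\begin{lemma}\label{lem:super}
Every subgradient $(a,p)$ of $w$ at $(t_0,x_0)$ satisfies $a+\cH(x_0,p)\le\ell(t_0,x_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to test functions.} For $\eps>0$ and $\rho\ge0$, let
\[
G(t,x)=at+p\cdot x-\eps\sqrt{\rho^2+|t-t_0|^2}-\eps\sqrt{\rho^2+|x-x_0|^2}.
\]
For $\rho=0$, the function $w-G$ has a strict local minimum at $(t_0,x_0)$. For small $\rho>0$ it therefore has a local minimum at a point that tends to $(t_0,x_0)$ as $\rho\downarrow0$. The derivatives of $G$ there are within $\eps$ of $a$ and $p$. As $\cH$ and $\ell$ are continuous, we may assume that $(a,p)=(G_0'(t_0),\nabla f(x_0))$, where $G(t,x)=G_0(t)+f(x)$ is smooth and $w-G$ has a local minimum at $(t_0,x_0)$.

Make this minimum strict by subtracting squares from $G$, lower $f$ to a large negative constant outside a small ball, and adjust additive constants. We may then assume that $f\in C_c^\infty(E)$ and that, for some $s>0$ and some compact neighbourhood $K$ of $x_0$, the following holds on $[t_0,t_0+s]\times E$: we have $w=G$ at $(t_0,x_0)$, $w>G$ elsewhere, and $G\le-T\|\ell\|_\infty-1$ for $x\notin K$.

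\emph{Step 2: a contradiction.} Suppose that $a+\cH(x_0,p)>\ell(t_0,x_0)+\delta$ for some $\delta>0$, and set $c=\cH(x_0,p)-\delta$. Assumption \ref{ass:corr} gives $U\ni x_0$ and $\phi^-$ with $H_n(f,\phi^-)\ge c$ on $U$. Subtracting a constant, we take $\phi^-\le0$. Shrink $U$ and $s$ so that $U\subseteq K$ and
\begin{equation}\label{eq:strict}
G_0'(t)+c\ge\ell(t,x)\qquad\text{on }[t_0,t_0+s]\times U.
\end{equation}
The set $Q=([t_0,t_0+s]\times K)\setminus([t_0,t_0+s)\times U)$ is compact, so $w>G+\kappa$ on $Q$ for some $\kappa\in(0,1)$.

Fix $M,M'>0$ and start in $(y,z)\in S_n(U,M)$. Let $\tau=\tau_U\wedge s$ and $\Omega'=\{\psi(Z_n(\tau))\le M'r_n\}$. Either $(t_0+\tau,X_n(\tau))\in Q$ or $X_n(\tau)\notin K$. By \eqref{eq:unif} and the choice of $G$, for large $n$,
\[
w_n(t_0+\tau,Y_n(\tau),Z_n(\tau))\ge G(t_0+\tau,X_n(\tau))+\kappa\qquad\text{on }\Omega'.
\]
Let $\cM$ be the submartingale \eqref{eq:M} for $(f,\phi^-,c)$. The strong Markov property, \eqref{eq:strict} and $\phi^-\le0$ give
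\begin{align*}
e^{r_nw_n(t_0,y,z)}&=\bE_{y,z}\exp r_n\Big\{w_n(t_0+\tau,Y_n(\tau),Z_n(\tau))-\int_0^\tau\ell(t_0+t,X_n(t))\,\dd t\Big\}\\
&\ge e^{r_n(G_0(t_0)+\kappa)}\,\bE_{y,z}[\cM(s);\Omega']\\
&\ge e^{r_n(G_0(t_0)+\kappa)}\Big(e^{r_nf(\eta_n(y))+\phi^-(z)}-e^{r_n(\|f\|_\infty+|c|s)}\,(1-\PR_{y,z}[\Omega'])\Big).
\end{align*}
We have $\phi^-(z)=o(r_n)$, and by \eqref{eq:psi} the second term is negligible if $M'$ is large. Thus $w_n(t_0,y,z)\ge G(t_0,\eta_n(y))+\kappa-o(1)$ uniformly on $S_n(U,M)$. Since $U$ and $\kappa$ do not depend on $M$, we get $w(t_0,x_0)\ge G(t_0,x_0)+\kappa$, a contradiction.
\end{proof}

\subsection{Supersolutions along a path}

The next lemma is the only place where Assumption \ref{ass:cont} is used.

\begin{lemma}\label{lem:path}
If $\cA_T(\gamma)<\infty$ and $\ell(t,\gamma(t))=0$ for all $t$, then $w(0,\gamma(0))\ge-\cA_T(\gamma)$.
\end{lemma}

\begin{proof}
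Let $K$ be a compact neighbourhood of the range of $\gamma$, and take $\Psi_k$ from Assumption \ref{ass:cont}. Set
\[
m_k(t)=\min_{y\in K}\{w(t,y)+\Psi_k(\gamma(t),y)\},
\]
and let $y_k=y_k(t)$ be a minimizer. Comparison with $y=\gamma(t)$ gives
\[
w(t,y_k)+\Psi_k(\gamma(t),y_k)\le w(t,\gamma(t)).
\]
Hence $\Psi_k(\gamma(t),y_k)\le T\|\ell\|_\infty$, and $y_k(t)\to\gamma(t)$ uniformly in $t$. In particular, $y_k$ is interior to $K$ for large $k$. Lower semi-continuity of $w$ now shows that for each $t$,
\begin{equation}\label{eq:mk}
\Psi_k(\gamma(t),y_k)\to0,\qquad m_k(t)\to w(t,\gamma(t)).
\end{equation}

As $w$ is Lipschitz in $t$ and $\Psi_k$ is Lipschitz on $K^2$, the function $m_k$ is absolutely continuous. Let $t\in(0,T)$ be a point at which $\gamma$ and all $m_k$ are differentiable. Near $(t,y_k)$ we have $w(t',y')\ge m_k(t')-\Psi_k(\gamma(t'),y')$, with equality at $(t,y_k)$. So $(a_k,q_k)$ is a subgradient of $w$ at $(t,y_k)$, where $p_k,q_k$ are evaluated at $(\gamma(t),y_k)$ and $a_k$ is defined by
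\[
m_k'(t)=a_k+p_k\cdot\dot\gamma(t).
\]
The number $|a_k|$ is at most the Lipschitz constant of $w$ in $t$, and by Lemma \ref{lem:super},
\[
\cH(y_k,q_k)\le\ell(t,y_k)-a_k.
\]

The right-hand side is bounded uniformly in $t$ and $k$. So (C2) gives $C$ and $k_0$, independent of $t$, with
\[
m_k'(t)\le C(1+\cL(\gamma(t),\dot\gamma(t)))\qquad\text{for }k\ge k_0.
\]
Next, fix $t$ and pass to a subsequence along which $m_k'(t)$ tends to its upper limit and $a_k\to a$. For each $\eps>0$ we eventually have $\cH(y_k,q_k)\le-a+\eps$. By \eqref{eq:mk} and (C1), eventually $p_k\cdot\dot\gamma(t)\le\cL(\gamma(t),\dot\gamma(t))-a+2\eps$. Therefore $\limsup_km_k'(t)\le\cL(\gamma(t),\dot\gamma(t))$. By \eqref{eq:mk} and Fatou's lemma,
\[
w(T,\gamma(T))-w(0,\gamma(0))=\lim_{k\to\infty}\int_0^Tm_k'(t)\,\dd t\le\cA_T(\gamma).
\]
Since $w(T,\cdot)=0$, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
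We may assume that $a:=\cA_T(\gamma)+1$ is finite. It suffices to treat the events $\{\|X_n-\gamma\|_T\le5\eps\}$ with $\eps\le1$. Take a Lipschitz $\tilde\gamma:[0,T]\to\bR^d$ with $\|\tilde\gamma-\gamma\|_T\le\eps$. Take $s$ from Proposition \ref{prop:tight} for a compact neighbourhood of $\gamma(0)$, and decrease it so that $s\le T/2$ and $s\operatorname{Lip}\tilde\gamma\le\eps$. Set
\[
\ell(t,x)=\frac a{\eps s}\min\big\{1,(|x-\tilde\gamma(t)|-\eps)^+\big\}.
\]
Outside the exceptional event of Proposition \ref{prop:tight}, $\|X_n-\gamma\|_T>5\eps$ implies that $|X_n-\tilde\gamma|\ge2\eps$ on an interval of length $s$, and so that $\int_0^T\ell(t,X_n(t))\,\dd t\ge a$. Therefore
\[
e^{r_nw_n(0,y,z)}\le\PR_{y,z}[\|X_n-\gamma\|_T\le5\eps]+2e^{-ar_n}.
\]
As $\ell$ vanishes on the graph of $\gamma$, Lemma \ref{lem:path} gives $w(0,\gamma(0))\ge-\cA_T(\gamma)>-a$. The claim follows from the definition of $w$.
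\end{proof}

\section{Verifying the dominated continuity estimate}\label{sec:weak}

\subsection{Two sufficient conditions}

\begin{lemma}\label{lem:theta}
Suppose that for every $\theta\in(0,1)$,
\begin{equation}\label{eq:theta}
\limsup_{j\to\infty}\big[\cH(x_j,\theta p_j)-\theta\cH(y_j,p_j)\big]\le0
\end{equation}
whenever $x_j,y_j$ stay in a compact set, $|x_j-y_j|(1+|p_j|)\to0$ and $\sup_j\cH(y_j,p_j)<\infty$. Then Assumption \ref{ass:cont} holds.
\end{lemma}

\begin{proof}
Take
\begin{equation}\label{eq:log}
\Psi_k(x,y)=k^{-1}\log\big(1+e^{k^2}|x-y|^2\big).
\end{equation}
Then $p_k=q_k$ and $|x-y||p_k|\le2/k$. On $\{\Psi_k\le R\}$ we have $|x-y|^2\le e^{kR-k^2}$, so $|x-y|(1+|p_k|)\to0$ uniformly on this set. Fix $R,c,\theta$ and $\eps>0$. For large $k$, the inequalities $\Psi_k\le R$ and $\cH(y,q_k)\le c$ therefore imply $\cH(x,\theta p_k)\le\theta(c+\eps)$. Hence they imply $p_k\cdot v\le\theta^{-1}\cL(x,v)+c+\eps$ for all $v$. This gives (C2), and (C1) if $\theta$ is taken close to $1$.
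\end{proof}

\begin{lemma}\label{lem:KS}
Let $(\Lambda_\pi)$ be a family of Hamiltonians, convex in $p$ and zero at $p=0$, that satisfies the continuity estimate. Then on every compact $K$ there is one penalization sequence for which each pair $(\Lambda_\pi,\cL_\pi)$ satisfies {\rm(C1)}, and for which {\rm(C2)} holds uniformly in $\pi$.
\end{lemma}

\begin{proof}
For each integer $i\ge1$ there is $\delta_i\in(0,1]$, and for each $\alpha_2\ge1/\delta_i$ there is $\delta_i(\alpha_2)>0$, with the following property. For all $x,y\in K$, all $\pi$ and all $|c|\le i$,
\begin{equation}\label{eq:trunc}
\Lambda_\pi(y,q^\alpha)\le c\quad\Longrightarrow\quad\Lambda_\pi(x,p^\alpha)\le c+1/i,
\end{equation}
provided that $\alpha_1\ge1/\delta_i(\alpha_2)$, $\alpha_1\Psi^1\le\delta_i(\alpha_2)$ and $\alpha_2\Psi^2\le\delta_i$. Indeed, the negation of this statement produces an iterated sequence that violates \eqref{eq:KScont}.

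Put $s_i=\delta_i/i$. Let $\kappa_k>0$ be smaller than all those $\delta_i(k)$ and $\delta_i(s_ik)$, $i\le k$, that are defined, and set
\[
\Psi_k=\kappa_k\log(1+\Psi^1/\eps_k)+k\Psi^2.
\]
Then $(p_k,q_k)=(p^\alpha,q^\alpha)$ for $\alpha_1=\kappa_k/(\eps_k+\Psi^1)$ and $\alpha_2=k$. We have $\alpha_1\Psi^1\le\kappa_k$ everywhere, and $\alpha_1\ge\kappa_k\eps_k^{-1}e^{-k/\kappa_k}$ on $\{\Psi_k\le k\}$. Choose $\eps_k$ so small that $s_i\alpha_1\ge1/\kappa_k$ on this set for all $i\le k$, and that $\Psi_k\ge k$ where $\Psi^1\ge1/k$. The latter makes $(\Psi_k)$ a penalization sequence.

For large $k$, \eqref{eq:trunc} applies to $\alpha$ on $\{\Psi_k\le\delta_i\}$. As $p_k\cdot v\le\cL_\pi(x,v)+\Lambda_\pi(x,p_k)$, this gives (C1) with $i\ge\max\{|c|,1/\eps\}$ and $R=\delta_i$.

For large $k$, \eqref{eq:trunc} also applies to $s_i\alpha$ on $\{\Psi_k\le i\}$. If $\Lambda_\pi(y,q_k)\le i$, then $\Lambda_\pi(y,s_iq_k)\le i$ by convexity. So $s_i\,p_k\cdot v\le\cL_\pi(x,v)+i+1$, which gives (C2) for $R\le i$.
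\end{proof}

\begin{remark}
Applied to a family with one member, Lemma \ref{lem:KS} shows that Assumption \ref{ass:cont} holds whenever $\cH$ itself satisfies the continuity estimate. This includes all $\cH$ that are coercive locally uniformly in $x$. It also includes the Hamiltonians of \cite{DK23}, as one sees by inserting nearly optimal controls into their continuity estimate.
\end{remark}

\subsection{Proof of Theorem \ref{thm:weak}}

We apply Theorem \ref{thm:main} with $\psi=0$.

\begin{proof}[Verification of Assumptions \ref{ass:contain} and \ref{ass:corr}]
Assumption \ref{ass:contain}(a) follows from (B1). Part (b) is the exponential compact containment derived from (B1) and (B4) in \cite[Section 4.4]{KS20}.

By (B2) and Condition \ref{cond:basic}, for all $x$, $g\in\cD$ and $\delta>0$, we have $\|A^{\rm fast}_{n,y}g-A^{\rm fast}_xg\|_\infty\le\delta$ if $n$ is large and $\eta_n(y)$ is close to $x$. In particular, $x\mapsto A^{\rm fast}_xg$ is continuous. Together with (B1), this gives the two bounds of Assumption \ref{ass:corr} for $\phi^\pm=\log g$, with $g$ from (B3).

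Now let $g\in\cD$ be any positive function, and take $g'$ from (B3). The positive maximum principle at a maximum and at a minimum of $g/g'$ gives, as $\delta\downarrow0$,
\begin{equation}\label{eq:minmax}
\min_F\Big(V_{x,p}+\frac{A^{\rm fast}_xg}g\Big)\le\cH(x,p)\le\max_F\Big(V_{x,p}+\frac{A^{\rm fast}_xg}g\Big).
\end{equation}
Both bounds are continuous in $(x,p)$, and by (B3) they can be made arbitrarily close at any given point. So $\cH$ is continuous. The choice $g=1$ shows that $\cH(x,0)=0$, and convexity is clear from \eqref{eq:varH}.
\end{proof}

\begin{proof}[Verification of \eqref{eq:varL} and Assumption \ref{ass:cont}]
The function $p\cdot v-\Lambda_\pi(x,p)+\cI(x,\pi)$ is concave in $p$, and convex and lower semi-continuous in $\pi$ on the compact set $\cP(F)$. The minimax theorem gives \eqref{eq:varL}. For $(x,v)$ with $\cL(x,v)<\infty$, let $\pi$ denote a minimizer. Both terms in \eqref{eq:varL} are non-negative.

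Under (W1), take $\Psi_k$ from Lemma \ref{lem:KS}. Under (W2), take \eqref{eq:log}. In the second case the proof of Lemma \ref{lem:theta} shows that, for given $R,\theta,\eps$ and all large $k$,
\begin{equation}\label{eq:W2}
p_k\cdot v\le\theta^{-1}\cL_\pi(x,v)+\Lambda_\pi(y,q_k)+\eps\qquad\text{on }\{\Psi_k\le R\},
\end{equation}
uniformly in $v$ and $\pi$. In both cases, therefore, $\Lambda_\pi$ satisfies (C1). If $\cH(y,q_k)\le c$ and $y$ is close to $x$, then by upper semi-continuity
\[
\Lambda_\pi(y,q_k)\le c+\cI(y,\pi)\le c+\cI(x,\pi)+\eps.
\]
So (C1) for $\Lambda_\pi$ gives $p_k\cdot v\le\cL(x,v)+c+2\eps$, which is (C1) for $\cH$.

For (C2), let $\cH(y,q_k)\le R$. Under (W1), \eqref{eq:minmax} with $g=1$ gives $\min_FV_{y,q_k}\le R$. Hence $\Lambda_\pi(y,q_k)\le C(1+R)$, and the uniform (C2) of Lemma \ref{lem:KS} applies. Under (W2), we have $\Lambda_\pi(y,q_k)\le R+C(1+\cI(x,\pi))$, and \eqref{eq:W2} applies.
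\end{proof}

\section{Fully coupled jump-diffusions}\label{sec:jd}

\subsection{The setting}

Let $E_n=E=\bR^d$ and $r_n=n$, and let $F$ be the flat torus $\bT^m$ or $\bR^m$. Let $W$ be a Brownian motion of any finite dimension. Let $\widetilde N_n$ be an independent compensated Poisson random measure with intensity $n\,\dd t\,\nu(\dd u)$, where $\nu$ is $\sigma$-finite. Consider
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd X_n&=b\,\dd t+n^{-1/2}\sigma\,\dd W+n^{-1}\int g(\cdot,u)\,\widetilde N_n(\dd t,\dd u),\\
\dd Z_n&=n\,\hb\,\dd t+n^{1/2}\hs\,\dd W+\int\hg(\cdot,u)\,\widetilde N_n(\dd t,\dd u),
\end{aligned}
\end{equation}
where all six coefficients are evaluated at $(X_n(t-),Z_n(t-))$.

\begin{assumption}\label{ass:jd}\leavevmode
\begin{enumerate}[(J1)]
\item The functions $b,\hb,\sigma,\hs$ are Lipschitz on $\bR^d\times F$, and $\sigma,\hs$ are bounded. The functions $g,\hg$ are measurable, and there is a bounded $\varrho\in L^2(\nu)$ such that $g(\cdot,u)$ and $\hg(\cdot,u)$ are bounded by $\varrho(u)$ and Lipschitz with constant $\varrho(u)$.
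\item There is $\lambda>0$ with $\hs\hs^T\ge\lambda\,\mathrm{Id}$.
\item If $F=\bR^m$, there are $R_0,C$ such that $\hg(x,z,u)=0$ for $|z|\ge R_0$, and
\[
\hb(x,z)\cdot z\le C-\lambda|z|^2\qquad\text{for all }x,z.
\]
If $b(0,\cdot)$ is bounded, this inequality is required only for $x=0$.
\end{enumerate}
\end{assumption}

By (J1), equation \eqref{eq:sde} has a unique strong solution, and Condition \ref{cond:basic} holds. For $p\in\bR^d$ and $\phi\in C^2(F)$, set
\begin{equation}\label{eq:cell}
\begin{aligned}
H_{p,\phi}(x,z)={}&b\cdot p+\hb\cdot\nabla\phi+\tfrac12|\sigma^Tp+\hs^T\nabla\phi|^2+\tfrac12\tr(\hs\hs^T\nabla^2\phi)\\
&+\int\Big(e^{p\cdot g+\phi(z+\hg)-\phi(z)}-1-p\cdot g-\hg\cdot\nabla\phi\Big)\,\nu(\dd u).
\end{aligned}
\end{equation}

\subsection{Large deviations and comparison principle}

\begin{theorem}\label{thm:jd}
Let Assumption \ref{ass:jd} hold.
\begin{enumerate}[(a)]
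\item For each $(x,p)$ there is exactly one number $\cH(x,p)$ for which $H_{p,\phi}(x,\cdot)\equiv\cH(x,p)$ has a solution $\phi\in C^2(F)$, with $\phi(z)=o(|z|^{3/2})$ if $F=\bR^m$. The function $\cH$ is continuous, and convex in $p$.
\item Let $X_n(0)$ satisfy the large deviation principle with good rate function $J_0$. If $F=\bR^m$, let $|Z_n(0)|^2/n$ be exponentially tight. Then $X_n$ satisfies the large deviation principle on $D_{\bR^d}(\bR^+)$ with speed $n$ and the good rate function \eqref{eq:J}.
\item Let $\mu\ge0$ and $h\in C_b(\bR^d)$. Let $u$ and $v$ be bounded functions on $[0,T]\times\bR^d$ that are, respectively, an upper semi-continuous viscosity subsolution and a lower semi-continuous viscosity supersolution of
\[
\partial_tf+\mu f-\cH(x,\nabla f)=h\qquad\text{on }(0,T)\times\bR^d.
\]
If $u\le v$ at $t=0$, then $u\le v$ for $t<T$. If $\mu>0$, the comparison principle also holds for bounded sub- and supersolutions of $\mu f-\cH(x,\nabla f)=h$.
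\end{enumerate}
\end{theorem}

\begin{remark}
As the slow noise may be degenerate, one can adjoin further slow coordinates to \eqref{eq:sde}. For example, Theorem \ref{thm:jd} gives the joint large deviations of $X_n$ and any finite family of functionals $\int_0^tf(X_n,Z_n)\,\dd s$ with $f$ bounded and Lipschitz.
\end{remark}

The proof occupies the rest of the paper. If $F=\bR^m$, set
\[
\jb z=(1+|z|^2)^{1/2},\qquad\chi(z)=\jb z^{3/2},\qquad\psi(z)=\kappa|z|^2,
\]
with $\kappa>0$ small. On the torus, set $\jb z=1$ and $\chi=\psi=0$, ignore all growth conditions, and identify functions with their periodic lifts. We use the following properties of \eqref{eq:cell}.
\begin{enumerate}[(P1)]
\item $H_{p,\phi}(x,z)$ is convex in $(p,\phi)$ and continuous in $(x,z,p)$.
\item If $\phi-\phi'$ attains its maximum at $z$, then $H_{p,\phi}(x,z)\le H_{p,\phi'}(x,z)$.
\item If $F=\bR^m$ and $s>0$, then $H_{p,s\chi}(x,z)\to-\infty$ and $H_{p,-s\chi}(x,z)\to+\infty$ as $|z|\to\infty$, locally uniformly in $(x,p)$.
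\item There is $\kappa'>0$ such that $H_{p,\psi}(x,z)\le C-\kappa'\jb z^2$, locally uniformly in $(x,p)$.
\end{enumerate}
The first two are immediate, and so is (P4) on the torus. On $\bR^m$, (J1) and (J3) give $\hb\cdot z\le C(1+|x|^2)-\lambda|z|^2/2$. So in (P3) the term $\hb\cdot\nabla\chi$ is below a negative multiple of $|z|^{3/2}$ for large $z$, whereas all other terms are $O(|z|)$. In (P4), the terms of order $|z|^2$ are at most $(C\kappa^2-\kappa\lambda)|z|^2$, which determines the choice of $\kappa$.

\subsection{The eigenvalue problem}

We call $(c,\phi)$ an \emph{eigenpair} at $(x,p)$ if $\phi\in C^2(F)$, $H_{p,\phi}(x,\cdot)\equiv c$ and $\phi=o(\chi)$ at infinity. Let $R_1=R_0+\sup\varrho$, and let $B_N\subseteq\bR^m$ be the open ball of radius $N$ around the origin. If $F=\bR^m$, all jumps of the fast variable start and end in $B_{R_1}$.

\begin{lemma}\label{lem:eigen}
There is an eigenpair at every $(x,p)$.
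\end{lemma}

\begin{proof}
Fix $(x,p)$. Then $H_{p,\phi}=e^{-\phi}\cG e^\phi$ for the linear operator $\cG=\cG_0+\cN$, where
\begin{align*}
\cG_0v&=\tfrac12\tr(\hs\hs^T\nabla^2v)+(\hb+\hs\sigma^Tp)\cdot\nabla v+H_{p,0}\,v,\\
\cN v&=\int\Big(e^{p\cdot g}\big(v(z+\hg)-v(z)\big)-\hg\cdot\nabla v\Big)\,\nu(\dd u).
\end{align*}
The coefficients of $\cG_0$ are Lipschitz, and $\cN$ satisfies the positive maximum principle.

\emph{Step 1: bounded domains.} On the torus, let $D=D_0=\bT^m$. Otherwise, let $D_0=B_{R_1}$ and $D=B_N$ with $N>R_1+1$. By Taylor's formula and (J1), the part of $\cN v$ coming from $\{\varrho\le s\}$ has $C^{1/2}$ norm at most $C\|v\|_{C^{2,1/2}(D_0)}\int_{\{\varrho\le s\}}\varrho^2\,\dd\nu$. As $\nu(\varrho>s)<\infty$, the remaining part has norm at most $C_s\|v\|_{C^{1,1/2}(D_0)}$. By interpolation, for every $\eps>0$,
\begin{equation}\label{eq:relbound}
\|\cN v\|_{C^{1/2}(D)}\le\eps\|v\|_{C^{2,1/2}(D_0)}+C_\eps\|v\|_{C(D_0)}.
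\end{equation}
Thus $\cN$ can be absorbed in the Schauder estimates for $\cG_0$ \cite[Chapter 6]{GT01}. Let $\mu>\sup_DH_{p,0}$. By the maximum principle and the method of continuity, $\mu-\cG$ is an isomorphism from the functions in $C^{2,1/2}(\overline D)$ that vanish on $\partial D$ onto $C^{1/2}(\overline D)$.

Its inverse is compact on the space of $C^1$ functions vanishing on $\partial D$. It is strongly positive by Hopf's boundary lemma and the strong maximum principle, which remains valid when a L\'evy operator such as $\cN$ is added to an elliptic operator \cite{BCP68}. The Krein-Rutman theorem gives a real eigenvalue of $\cG$ with an eigenfunction that is positive in $D$. This finishes the proof on the torus.

\emph{Step 2: the whole space.} Let $(c_N,v_N)$ be the eigenvalue and eigenfunction on $B_N$. Since no jump leaves $B_N$, (P2) applies to maxima over $B_N$. Applied to $\log v_N-\log v_{N'}$ with $N<N'$, it shows that $c_N$ is non-decreasing. At a maximum point of $\log v_N-s\chi$ it gives $c_N\le H_{p,s\chi}$. By (P3), the sequence $c_N$ is therefore bounded, and this maximum point lies in a ball that depends on $s$ but not on $N$.

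Normalize $v_N$ by $\max(\log v_N-\chi)=0$. Then $\log v_N\le s\chi+C_s$ for every $s>0$, and $v_N\ge1$ somewhere in a fixed ball. By \eqref{eq:relbound} and the interior Schauder estimates, a subsequence converges in $C^2_{\rm loc}$ to a non-zero solution $v\ge0$ of $\cG v=cv$, where $c=\lim c_N$. The strong maximum principle gives $v>0$, and $\phi=\log v$ satisfies $\phi\le s\chi+C_s$.

For the lower bound, let $\phi_\eta=\log(v+\eta e^\chi)$ with $\eta>0$. By linearity of $\cG$, we have $H_{p,\phi_\eta}\le\max\{c,\sup H_{p,\chi}\}$. The function $\phi_\eta+s\chi$ attains its minimum, and at such a point $H_{p,-s\chi}\le H_{p,\phi_\eta}$. By (P3), this point lies in a ball that does not depend on $\eta$. On this ball $\phi_\eta\ge\phi$ is bounded from below, so $\phi_\eta+s\chi\ge-C_s$ everywhere. Let $\eta\downarrow0$. As $s$ is arbitrary, $\phi=o(\chi)$.
\end{proof}

\begin{lemma}\label{lem:glue}
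Let $(c,\phi)$ be an eigenpair at $(x,p)$, and let $\delta>0$. There are $s>0$ and $\phi^\pm\in C^2(F)$, equal to $\pm s\chi$ plus a constant outside a compact set, such that for all $(y,q)$ near $(x,p)$ and all $z\in F$,
\begin{equation}\label{eq:glue}
H_{q,\phi^+}(y,z)\le c+\delta,\qquad H_{q,\phi^-}(y,z)\ge c-\delta.
\end{equation}
\end{lemma}

\begin{proof}
By (P1) and (P3), and because $\delta$ is arbitrary, it suffices to obtain \eqref{eq:glue} at $(y,q)=(x,p)$. On the torus, take $\phi^\pm=\phi$.

On $\bR^m$, set $\phi_1^\pm=(1\mp2s)\phi\pm2s\chi$ and $\phi_2^\pm=\pm(s\chi+A)$. By convexity,
\[
H_{p,\phi_1^+}\le(1-2s)c+2s\sup H_{p,\chi},\qquad H_{p,\phi_1^-}\ge(1+2s)c-2s\sup H_{p,\chi}.
\]
So $\phi_1^\pm$ satisfy \eqref{eq:glue} for small $s$. By (P3), $\phi_2^\pm$ satisfy \eqref{eq:glue} outside some $B_N$ with $N>R_1$, whatever the value of $A$. Choose $A$ so large that $\pm(\phi_2^\pm-\phi_1^\pm)\ge1$ on $B_N$. As $\phi=o(\chi)$, this difference tends to $-\infty$ at infinity.

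Let $\zeta$ be a smooth probability density with mean $1$ and support in $[\frac12,\frac32]$. For $v_1,v_2>0$, set
\[
m^+(v_1,v_2)=\int\min\{v_1,tv_2\}\zeta(t)\,\dd t,\qquad m^-(v_1,v_2)=\int\max\{v_1,tv_2\}\zeta(t)\,\dd t.
\]
These functions are smooth, non-decreasing and homogeneous of degree one, and $\pm m^\pm$ is concave. Define $\phi^\pm=\log m^\pm(v_1,v_2)$ with $v_i=\exp\phi_i^\pm$. Then $\phi^\pm=\phi_2^\pm$ near infinity, and $\phi^\pm=\phi_1^\pm$ on $B_N$, so that \eqref{eq:glue} holds on $B_N$. Outside $B_N$ we have $\cG=\cG_0$. There the chain rule and Euler's identity give
\[
\pm(\cG_0-c\mp\delta)\,m^\pm(v_1,v_2)\le\pm\sum_{i=1,2}\partial_im^\pm\cdot(\cG_0-c\mp\delta)v_i\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jd}(a)]
In the setting of Lemma \ref{lem:glue}, let $(c',\phi')$ be an eigenpair at $(y,q)$. The functions $\phi'-\phi^+$ and $\phi^--\phi'$ attain their maxima, so $|c'-c|\le\delta$ by (P2). This proves uniqueness and continuity of $\cH$. Clearly $\cH(x,0)=0$.

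Next, let $\phi'\in C^2(F)$ be any function whose negative part is $o(\chi)$. Apply (P2) to $\phi-(1-s)\phi'-s\chi$, use convexity, and let $s\downarrow0$. This gives
\begin{equation}\label{eq:infsup}
\cH(x,p)\le\sup_zH_{p,\phi'}(x,z).
\end{equation}
Taking for $\phi'$ a convex combination of two eigenfunctions shows that $\cH(x,\cdot)$ is convex.
\end{proof}

\subsection{Dependence of the eigenvalue on the slow variable}

\begin{proposition}\label{prop:twopoint}
The Hamiltonian $\cH$ satisfies the hypothesis of Lemma \ref{lem:theta}.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and $0<\eps<(1-\theta)/3$. Take sequences as in Lemma \ref{lem:theta} and drop the index $j$. Below, $j$ is large, $o(1)$ refers to $j\to\infty$, and $C$ may depend on $\theta$ and $\eps$ but not on $j$. As $|x-y|(1+|p|)\to0$, we can choose $\beta=\beta_j$ with
\begin{equation}\label{eq:beta}
(1+|p|^2)/\beta\to0,\qquad\beta|x-y|^2\to0.
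\end{equation}
Let $\phi_1$ be an eigenfunction at $(x,\theta p)$ and $\phi_2$ an eigenfunction at $(y,p)$. Set
\[
P(z,z')=\tfrac\beta2\jb z|z-z'|^2.
\]
The function
\begin{equation}\label{eq:double}
\phi_1(z)-\theta\phi_2(z')-\eps\psi(z)-P(z,z')
\end{equation}
attains its maximum on $\bR^m\times\bR^m$, by periodicity or because $\phi_i=o(\chi)$. From now on $(z,z')$ is a maximum point. A coefficient carries the index $1$ if it is evaluated at $(x,z)$, and the index $2$ if it is evaluated at $(y,z')$. Put
\[
\delta=|z-z'|,\qquad\Delta=|x-y|+\delta,\qquad s=\beta\Delta^2,\qquad\xi=\sigma_2^Tp+\hs_2^T\nabla\phi_2(z').
\]

\emph{Step 1: the two points are close.} We claim that
\begin{equation}\label{eq:close}
s\le C,\qquad\jb z^2s\le o(1)\big(\jb z^2+|\xi|^2\big).
\end{equation}
The function $\theta\phi_2+P(z,\cdot)$ has a global minimum at $z'$, and $P(z,\cdot)$ is quadratic with Hessian $\beta\jb z\,\mathrm{Id}$. Hence $\theta\nabla\phi_2(z')=\beta\jb z(z-z')$, and for all $e\in\bR^m$,
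\[
\theta\big(\phi_2(z'+e)-\phi_2(z')-e\cdot\nabla\phi_2(z')\big)\ge-\tfrac12\beta\jb z|e|^2.
\]
Together with $\exp(t)-1\ge t$, this shows that the second-order term and the integral in $H_{p,\phi_2}(y,z')$ are both at least $-C\beta\jb z$. Therefore
\[
\tfrac12|\xi|^2\le\cH(y,p)+C\beta\jb z+C\jb{z'}\big(|p|+|\nabla\phi_2(z')|\big).
\]
By ellipticity,
\begin{equation}\label{eq:ell}
\beta\jb z\delta\le|\nabla\phi_2(z')|\le C(|\xi|+|p|).
\end{equation}
Now use $\cH(y,p)\le C$, $|p|^2\le\beta$ and $\jb{z'}\le\jb z+\delta$. Young's inequality gives
\[
|\xi|^2\le C\big(\beta\jb z+\jb{z'}^2\big)\le C\jb z^2(\beta+\delta^2).
\]
With \eqref{eq:ell} we get $\beta^2\delta^2\le C(\beta+\delta^2)$, and so $\beta\delta^2\le C$. This proves the first claim, and in particular $\delta\le1$. The second claim follows from \eqref{eq:beta}, since \eqref{eq:ell} gives
\[
\jb z^2s\le2\jb z^2\beta|x-y|^2+C(|\xi|^2+|p|^2)/\beta.
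\]

\emph{Step 2: coupling.} Consider two copies of the frozen system driven by the same noise. For $p_1,p_2\in\bR^d$ and $\Theta\in C^2(\bR^{2m})$, let $\bfH(p_1,p_2,\Theta)$ be the expression \eqref{eq:cell} at the point $(z,z')$, formed with the momentum $(p_1,p_2)$, the function $\Theta$ and the stacked coefficients $\binom{b_1}{b_2},\binom{\sigma_1}{\sigma_2},\dots,\binom{\hg_1}{\hg_2}$. Regard $\phi_1$ and $\psi$ as functions of the first variable, and $\phi_2$ as a function of the second. Then
\[
\bfH(\theta p,0,\phi_1)=\cH(x,\theta p),\quad\bfH(0,p,\phi_2)=\cH(y,p),\quad\bfH(0,0,\psi)=H_{0,\psi}(x,z).
\]
Property (P2) holds for $\bfH$ as well. Since \eqref{eq:double} is maximal at $(z,z')$,
\[
\cH(x,\theta p)\le\bfH(\theta p,0,\theta\phi_2+\eps\psi+P).
\]
The argument on the right is the convex combination of
\[
(0,p,\phi_2),\qquad(0,0,\psi),\qquad\eps^{-1}(\theta p,-\theta p,P),\qquad(0,0,0)
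\]
with weights $\theta$, $\eps$, $\eps$ and $1-\theta-2\eps\ge\eps$. Every term of $\bfH$ is convex. For the quadratic term we use the identity
\[
\Big|\sum_it_i\xi_i\Big|^2=\sum_it_i|\xi_i|^2-\sum_{i<l}t_it_l|\xi_i-\xi_l|^2,\qquad\sum_it_i=1,
\]
and keep only the pair formed by the first and the last point. By (P4),
\begin{equation}\label{eq:split}
\cH(x,\theta p)-\theta\cH(y,p)\le\eps\Big(C_0-\kappa'\jb z^2-\tfrac\theta2|\xi|^2+\mathcal E\Big),
\end{equation}
where $\mathcal E=\bfH\big(\eps^{-1}(\theta p,-\theta p,P)\big)$ and $C_0$ does not depend on $\eps$.

\emph{Step 3: the cost of the coupling.} For $e=(e_1,e_2)\in\bR^{2m}$,
\begin{align*}
\nabla P\cdot e&=\tfrac\beta2(\nabla\jb z\cdot e_1)|z-z'|^2+\beta\jb z(z-z')\cdot(e_1-e_2),\\
\nabla^2P[e,e]&=\tfrac\beta2\nabla^2\jb z[e_1,e_1]\,|z-z'|^2+2\beta(\nabla\jb z\cdot e_1)\,(z-z')\cdot(e_1-e_2)\\
&\qquad+\beta\jb z|e_1-e_2|^2.
\end{align*}
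The first two derivatives of $\jb\cdot$ are bounded. So if $|e_1|\le t$ and $|e_1-e_2|\le t\Delta$ with $t\le C$, then on the whole segment from $(z,z')$ to $(z,z')+e$,
\begin{equation}\label{eq:Pbounds}
|\nabla P\cdot e|\le Ct\jb zs,\qquad|\nabla^2P[e,e]|\le Ct^2\jb zs.
\end{equation}
At $(z,z')$ itself, the first bound needs only $|e_1|\le t\jb z$ in place of $|e_1|\le t$.

Apply the first bound to $(\hb_1,\hb_2)$, and both bounds to the columns of $\binom{\hs_1}{\hs_2}$. The slow coefficients enter $\mathcal E$ only through the differences $b_1-b_2$, $\sigma_1-\sigma_2$ and $g_1-g_2$, and $|p|\Delta\le\sqrt s$. Hence the terms of $\mathcal E$ outside the integral are at most
\[
C\big(\sqrt s+s+\jb zs+\jb z^2s^2\big).
\]

For the integral, let $e=(\hg_1,\hg_2)$ and $P_e=P((z,z')+e)-P(z,z')$. The integrand is
\[
\exp(B)-1-B+\eps^{-1}(P_e-\nabla P\cdot e),\qquad B=\eps^{-1}\big(\theta p\cdot(g_1-g_2)+P_e\big).
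\]
Either $e=0$ or $\jb z\le C$; on $\bR^m$ this follows from (J3) and $\delta\le1$. So \eqref{eq:Pbounds} with $t=\varrho(u)$ and the bound $s\le C$ give $|B|\le C\varrho\sqrt s\le C$ and $|P_e-\nabla P\cdot e|\le C\varrho^2s$. The integral is therefore at most $Cs$.

Altogether, by \eqref{eq:close} and because $\jb z\ge1$,
\[
\mathcal E\le C\big(\sqrt s+\jb z^2s\big)\le o(1)\big(\jb z^2+|\xi|^2\big).
\]
This is absorbed by the negative terms in \eqref{eq:split}. So the upper limit in \eqref{eq:theta} is at most $\eps C_0$, and $\eps$ is arbitrarily small.
\end{proof}

\subsection{Proof of the large deviation principle}

We prove Theorem \ref{thm:jd}(b) by applying Theorem \ref{thm:main}. Assumption \ref{ass:cont} holds by Proposition \ref{prop:twopoint} and Lemma \ref{lem:theta}.

\begin{proof}[Verification of Assumptions \ref{ass:contain} and \ref{ass:corr}]
Let $f$ be smooth with bounded first and second derivatives, and let $\phi\in C^2(F)$. By It\^o's formula, \eqref{eq:Hn} is obtained from $H_{\nabla f(x),\phi}(x,z)$ by adding $\frac1{2n}\tr(\sigma\sigma^T\nabla^2f)$ and by replacing $\nabla f\cdot g$ in the exponent with $n(f(x+g/n)-f(x))$. The exponent is bounded, because $\hg$ vanishes for $z$ outside a compact set, and the replacement changes it by $O(\varrho^2/n)$. So \eqref{eq:Hn} equals $H_{\nabla f(x),\phi}(x,z)+O(1/n)$, uniformly in $(x,z)$. Assumption \ref{ass:corr} now follows from Lemma \ref{lem:glue} and part (a) of the theorem, since $\chi=o(\psi)$ on $\bR^m$. Assumption \ref{ass:contain}(a) follows from (P4).

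Let $\Upsilon(x)=\frac12\log(1+|x|^2)$. We claim that
\begin{equation}\label{eq:Ups}
\sup_{x,z}H_{\nabla\Upsilon(x),\phi}(x,z)<\infty\qquad\text{for $\phi=0$ or for $\phi=\psi$}.
\end{equation}
If $b(0,\cdot)$ is bounded, as it is on the torus, then $|b|\le C(1+|x|)$ and $\phi=0$ works. Otherwise the inequality in (J3) is uniform in $x$. As $|b\cdot\nabla\Upsilon|\le C\jb z$, the computation behind (P4) then shows that $\phi=\psi$ works. Hence $\exp\{n\Upsilon(X_n(t))+\phi(Z_n(t))-Cnt\}$ is a supermartingale for some $C$, and the maximal inequality gives Assumption \ref{ass:contain}(b).
\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:jd}(c)]
By \eqref{eq:infsup} and \eqref{eq:Ups}, $\cH(x,\nabla\Upsilon(x))\le C$. Suppose that $u>v$ at some point with $t<T$. Then there is $\eta>0$ such that, for all $\theta<1$ close to $1$ and $\eps=(1-\theta)/2$, the function $u-\theta v-\eps\Upsilon-\eta/(T-t)$ has a positive maximum and is negative at $t=0$. Let $(t,x,s,y)$ maximize
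\[
u(t,x)-\theta v(s,y)-\eps\Upsilon(x)-\frac\eta{T-t}-\frac\alpha2|x-y|^2-\frac{\alpha'}2|t-s|^2.
\]
We use the standard properties of this penalization \cite[Section 3]{CIL92}. For large $\alpha$ and $\alpha'$, the points $x,y$ stay bounded, $t,s\in(0,T)$ and $u(t,x)>\theta v(s,y)$. For fixed $\alpha'$, we have $\alpha|x-y|^2\to0$ as $\alpha\to\infty$.

Put $q=\alpha(x-y)$ and $a=\alpha'(t-s)$. The viscosity inequalities and convexity give
\begin{align*}
\eta T^{-2}+a+\mu u(t,x)-h(x)&\le(1-\eps)\,\cH\big(x,q/(1-\eps)\big)+\eps C,\\
a+\theta\mu v(s,y)-\theta h(y)&\ge\theta\,\cH(y,q/\theta).
\end{align*}
For fixed $\alpha'$, the second inequality bounds $\cH(y,q/\theta)$ from above. So Proposition \ref{prop:twopoint} applies as $\alpha\to\infty$, with $p=q/\theta$ and with $\theta/(1-\eps)$ in place of $\theta$. Subtracting the two inequalities, we obtain $\eta T^{-2}\le\eps C+(1-\theta)\|h\|_\infty$. This is false for $\theta$ close to $1$.

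Finally, let $u$ and $v$ be a bounded sub- and supersolution of the stationary equation, and suppose that $M=\sup(u-v)>0$. What we have just proved applies to $u$ and $v+Me^{-\mu t}$. It gives $M\le Me^{-\mu t}$ for $t>0$, a contradiction.
\end{proof}

\end{document}
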